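\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypoth}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ml}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wD}{\widetilde{\Delta}}
\DeclareMathOperator{\re}{Re}

\title[A short proof for oscillating coefficients]{A short proof of the energy estimate for hyperbolic operators with coefficients oscillating in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
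We study strictly hyperbolic operators in divergence form with spatially Lipschitz coefficients whose time derivatives of order $p\in\{1,2\}$ are bounded by a multiple of $[\frac1t(\log\frac1t)^\alpha]^p$, where $0\leqslant\alpha<1$.
Chen and Reissig recently obtained an energy estimate with a stretched logarithmic loss for such operators.
We give a short proof of their theorem which needs no para-differential calculus, no regularization of the coefficients and no time-dependent weights.
On each dyadic block the elliptic part is replaced by a bounded positive operator, and Tarama's energy is formed with its exact fourth root.
The blocks are summed only after integration in time.
The proof also shows that the spatial Lipschitz assumption on the first time derivative can be omitted.
\end{abstract}
\maketitle

\section{Introduction}
Let $T\in(0,1)$. On $[0,T]\times\mb{R}^n$ we study the operator
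\begin{align}\label{L-operator}
\ml{L}u:=\partial_t^2u-\sum_{k,l=1}^n\partial_k\bigl(a_{kl}(t,x)\partial_lu\bigr).
\end{align}
The matrix $A=(a_{kl})_{k,l=1}^n$ is real and symmetric, and $\ml{L}$ is strictly hyperbolic in the sense that, for some $\lambda_0,\Lambda_0>0$,
\begin{align}\label{Ellipticity}
\lambda_0\mathrm{I}_n\leqslant A(t,x)\leqslant\Lambda_0\mathrm{I}_n\ \ \text{for all}\ \ (t,x)\in[0,T]\times\mb{R}^n.
\end{align}
Our purpose is to give an elementary proof of the main theorem of Chen and Reissig \cite{CR}, which bounds the loss of derivatives caused by oscillations of $A$ as $t\downarrow0$.

It has been known since \cite{CDGS} that coefficients which are not Lipschitz continuous in time can make solutions lose regularity; see \cite{CL} for rough dependence on both $t$ and $x$.
When the only singular time is $t=0$, it is natural to compare $\partial_t^pA$, $p\in\{1,2\}$, with the $p$-th power of
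\begin{align*}
h(t;\alpha):=\frac1t\Big(\log\frac1t\Big)^\alpha.
\end{align*}
For coefficients smooth in $x$, there is no loss if $\alpha=0$ \cite{Y} and at most a finite loss if $\alpha=1$ \cite{CDSR,KR}.
Coefficients which are only Lipschitz in $x$ were treated by Colombini, Del Santo and Fanelli \cite{CDSF} for $\alpha=0$, and then in \cite{CR} for $0\leqslant\alpha<1$.
Both papers regularize the coefficients in time and quantize the energy of Tarama \cite{T} by para-differential calculus with a large parameter.
In addition, \cite{CR} constructs time-dependent dyadic weights and proves a comparison estimate between their different levels.

We work under the following assumptions.
\begin{hypoth}\label{Hyp}
Let $\alpha\in[0,1)$. Each $a_{kl}$ is twice differentiable in $t$ on $(0,T]\times\mb{R}^n$, and there are constants $C_0,C_1,C_2>0$ such that, for all $k,l$ and all $x\in\mb{R}^n$:
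\begin{description}
\item[(H1)] $|a_{kl}(t,x+y)-a_{kl}(t,x)|\leqslant C_0|y|$ whenever $t\in[0,T]$ and $0<|y|<1$;
\item[(H2)] $|\partial_t^pa_{kl}(t,x)|\leqslant C_p[h(t;\alpha)]^p$ whenever $t\in(0,T]$ and $p\in\{1,2\}$.
\end{description}
\end{hypoth}

\begin{defn}[Weighted Sobolev spaces, \cite{CR}]
Let $s\in\mb{R}$ and $K>0$, and let $\Delta_j$ be the dyadic blocks \eqref{Blocks}. The space $H^s_{\alpha,K}$ consists of the tempered distributions $f$ with
\begin{align*}
\|f\|_{H^s_{\alpha,K}}^2:=\sum_{j=0}^{+\infty}\exp\bigl(-K(j+1)^\alpha\bigr)2^{2sj}\|\Delta_jf\|_{L^2}^2<+\infty.
\end{align*}
\end{defn}

\begin{theorem}[Energy estimates]\label{Thm}
Let $\alpha\in[0,1)$ and $\theta\in(0,1)$, and suppose that \eqref{Ellipticity} and Hypothesis \ref{Hyp} hold. For $u\in\ml{C}^2([0,T],H^\infty)$, put
\begin{align*}
\ml{D}_\theta(u):=\|u(0,\cdot)\|_{H^{1-\theta}}+\|\partial_tu(0,\cdot)\|_{H^{-\theta}}+\int_0^T\|\ml{L}u(\tau,\cdot)\|_{H^{-\theta}}\dd\tau.
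\end{align*}
There are constants $K,C>0$, determined by $n,\lambda_0,\Lambda_0,C_0,C_1,C_2,\alpha,\theta$ and the cut-off in \eqref{Blocks}, such that for every such $u$,
\begin{align}\label{Est}
\sup_{t\in[0,T]}\Bigl(\|u(t,\cdot)\|_{H^{1-\theta}_{\alpha,K}}+\|\partial_tu(t,\cdot)\|_{H^{-\theta}_{\alpha,K}}\Bigr)\leqslant C\,\ml{D}_\theta(u).
\end{align}
Consequently, for each $\epsilon>0$ there is $C_\epsilon>0$, independent of $u$, such that
\begin{align}\label{Est-Sobolev}
\sup_{t\in[0,T]}\Bigl(\|u(t,\cdot)\|_{H^{1-\theta-\epsilon}}+\|\partial_tu(t,\cdot)\|_{H^{-\theta-\epsilon}}\Bigr)\leqslant C_\epsilon\,\ml{D}_\theta(u).
\end{align}
\end{theorem}

\begin{remark}
Theorem \ref{Thm} contains \cite[Theorem 1.1]{CR}, which assumes in addition that
\begin{align}\label{Mixed}
|\partial_ta_{kl}(t,x+y)-\partial_ta_{kl}(t,x)|\leqslant C_3|y|\,h(t;\alpha)\ \ \text{for}\ \ 0<|y|<1.
\end{align}
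The same condition with $\alpha=0$ is imposed in \cite{CDSF}. It does not follow from Hypothesis \ref{Hyp}.
Indeed, take $\beta\in\ml{C}_c^\infty((1,2))$ with $0\leqslant\beta\leqslant1$ and $\beta(\frac32)=1$, and let $A=a\,\mathrm{I}_n$ with
\begin{align*}
a(t,x):=2+\sum_{\nu=1}^{+\infty}4^{-\nu}\beta(2^\nu t)\sin\bigl(4^\nu(t+x_1)\bigr).
\end{align*}
The summands have disjoint supports in $t$. Hence $\nabla a$, $\partial_ta$ and $t^2\partial_t^2a$ are bounded, and Hypothesis \ref{Hyp} holds for every $\alpha$.
However, $\|\partial_1\partial_ta(t,\cdot)\|_{L^\infty}=\frac94t^{-2}$ at $t=\frac32\,2^{-\nu}$, so \eqref{Mixed} fails for every $\alpha$.
\end{remark}

\begin{remark}
Two changes make the proof short.
First, the elliptic part acts on the $j$-th block, up to a commutator, as $4^jB_j(t)$ with $B_j(t)$ bounded and positive on $L^2$. The powers of $B_j(t)$ are self-adjoint and positive, and they compose exactly. The symbolic calculus is therefore replaced by the two identities \eqref{System}.
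Second, we integrate each block in time before summing. The growth of a block after a time $\tau>0$ is bounded by an integrable function of $\tau$ which does not depend on the frequency, so time-independent weights suffice.

The other ideas come from earlier work.
The corrected energy is due to Tarama \cite{T}, and our unknowns \eqref{Def-vw} are operator versions of those in \cite{CDSF,CR}. They amount to the classical Liouville--Green substitution, for which matrix analogues are also known \cite{EG}.
In one space dimension, Tarama's energy was used without para-differential operators in \cite{CDS}.
Dyadic localization with a summable matrix of commutators follows \cite{CL}.
Changing the energy at a frequency-dependent time is the usual method of zones; see, for instance, \cite{GG} for speeds depending only on $t$.
Our removal of \eqref{Mixed} by a difference quotient at scale $2^{-j}$ is related to the treatment of mixed derivatives by mollification in \cite{CDSF-Z}.
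Finally, the integrability and summability facts used in Subsection \ref{Sec-Conclusion} also play this role in \cite{CR}.
\end{remark}

\medskip\noindent\textbf{Notation.}
We write $f\lesssim g$ for $f\leqslant Cg$, where $C$ depends only on the quantities listed in Theorem \ref{Thm}, and $f\sim g$ if $f\lesssim g\lesssim f$.
The inner product of $L^2=L^2(\mb{R}^n)$ is $(\cdot,\cdot)$, and $\|\cdot\|$ stands for both the $L^2$ norm and the operator norm on $L^2$.
Functions are identified with the corresponding multiplication operators, $[Y,Z]:=YZ-ZY$, $D_k:=-i\partial_k$, $D_x:=(D_1,\dots,D_n)$ and $H^\infty:=\bigcap_sH^s$.
A prime denotes the time derivative, taken in the strong sense for operators.
For $t\in(0,1]$ we put
\begin{align*}
\ell(t):=1+\log\frac1t\ \ \text{and}\ \ \varphi(t):=\frac{[\ell(t)]^\alpha}{t}.
\end{align*}
The function $\varphi$ decreases strictly from $+\infty$ to $1$, and it satisfies $h(t;\alpha)\leqslant\varphi(t)$ and $\varphi(\frac t2)\leqslant4\varphi(t)$.

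\section{Localization and approximation}
\subsection{Tools from the Littlewood--Paley theory}
Fix a radial, radially non-increasing function $\chi\in\ml{C}_c^\infty(\{|\xi|<2\})$ with $\chi=1$ for $|\xi|\leqslant1$. We set $\Delta_{-1}:=0$ and
\begin{align}\label{Blocks}
\Delta_0:=\chi(D_x),\qquad\Delta_j:=\chi(2^{-j}D_x)-\chi(2^{1-j}D_x)\ \ \text{for}\ \ j\geqslant1.
\end{align}
The symbols of these operators are nonnegative and add up to $1$, and $\Delta_j\Delta_m=0$ if $|j-m|\geqslant2$.
By Plancherel's theorem, $\|f\|_{H^s}^2$ is equivalent to $\sum_j2^{2sj}\|\Delta_jf\|^2$ for each $s\in\mb{R}$.

For $j\geqslant0$ and $1\leqslant k\leqslant n$, we also use the self-adjoint Fourier multipliers
\begin{align*}
\wD_j:=\Delta_{j-1}+\Delta_j+\Delta_{j+1}\ \ \text{and}\ \ R_{j,k}:=2^{-j}D_k\wD_j.
\end{align*}
The symbol of $\wD_j$ takes values in $[0,1]$, and for $j\geqslant2$ it vanishes when $|\xi|\leqslant2^{j-2}$. Moreover,
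\begin{align}\label{Reproducing}
\wD_j\Delta_j=\Delta_j\ \ \text{and}\ \ 2^jR_{j,k}\Delta_j=\Delta_jD_k.
\end{align}
The spatial regularity of the coefficients enters only through the following standard estimate.

\begin{lemma}[Kernel estimate]\label{Lemma-Kernel}
Let $Z$ be one of $\Delta_j,\wD_j,R_{j,1},\dots,R_{j,n}$, and let $a=a_{kl}(t,\cdot)$ for some $k,l$ and $t\in[0,T]$. Then $\|Z\|\lesssim1$ and $\|[a,Z]\|\lesssim2^{-j}$.
\end{lemma}
\begin{proof}
The operator $Z$ is the convolution with $2^{jn}\psi(2^jx)$, where $\psi$ belongs to a fixed finite set of Schwartz functions. By subdividing segments, (H1) extends to all $y\in\mb{R}^n$. Thus
\begin{align*}
|[a,Z]f(x)|\leqslant C_0\int_{\mb{R}^n}2^{jn}|\psi(2^jy)|\,|y|\,|f(x-y)|\dd y,
\end{align*}
and both bounds follow from Young's inequality.
\end{proof}

\subsection{Approximation of the elliptic part by bounded operators}
For $j\geqslant0$ and $t\in[0,T]$, we define
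\begin{align}\label{Def-B}
B_j(t):=\sum_{k,l=1}^nR_{j,k}\,a_{kl}(t,\cdot)\,R_{j,l}+\bigl(1-\wD_j^2\bigr)+4^{-j}.
\end{align}
The last two terms serve only to make $B_j(t)$ uniformly positive on the whole of $L^2$.

\begin{lemma}[Positivity and almost commutativity]\label{Lemma-B}
The operators $B_j(t)$ are self-adjoint, and their spectra lie in a fixed compact interval $I\subset(0,+\infty)$. For $s,t\in(0,T]$,
\begin{align}\label{Bounds-B}
\|B_j'(t)\|\lesssim\varphi(t),\qquad\|B_j''(t)\|\lesssim[\varphi(t)]^2,\qquad\|[B_j(s),B_j(t)]\|\lesssim2^{-j}.
\end{align}
\end{lemma}
\begin{proof}
Since $A$ is real, symmetric and bounded, $B_j(t)$ is self-adjoint and uniformly bounded. Applying \eqref{Ellipticity} to the vector $(R_{j,k}f(x))_{k=1}^n$ and integrating in $x$, we get
\begin{align*}
B_j(t)\geqslant\lambda_04^{-j}|D_x|^2\wD_j^2+\bigl(1-\wD_j^2\bigr)+4^{-j}.
\end{align*}
The symbol on the right is at least $\min\{\frac{\lambda_0}{16},1\}$ if $j\geqslant2$, and at least $\frac14$ if $j\leqslant1$.

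By (H2), the mean value theorem and dominated convergence, multiplication by $a_{kl}(t,\cdot)$ is twice strongly differentiable for $t>0$, and the first two bounds in \eqref{Bounds-B} follow.
For the third, expand $[B_j(s),B_j(t)]$ by the Leibniz rule. Multiplication operators commute with each other, and so do Fourier multipliers. Each of the boundedly many remaining terms is a product of uniformly bounded operators and one commutator from Lemma \ref{Lemma-Kernel}.
\end{proof}

\subsection{Functional calculus}
By Lemma \ref{Lemma-B}, the operator
\begin{align*}
P_j(t):=[B_j(t)]^{-\frac14}
\end{align*}
is self-adjoint and satisfies $\|P_j(t)\|+\|[P_j(t)]^{-1}\|\lesssim1$.

\begin{lemma}[Estimates for the fourth root]\label{Lemma-P}
For $t\in(0,T]$, one has
\begin{align}\label{Bounds-P}
\|P_j'(t)\|\lesssim\varphi(t)\ \ \text{and}\ \ \|P_j''(t)\|\lesssim[\varphi(t)]^2.
\end{align}
If in addition $t\geqslant2^{-j}$, then
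\begin{align}\label{Commutator-P}
\|[P_j'(t),P_j(t)]\|\lesssim1+2^{-j}[\varphi(t)]^2.
\end{align}
\end{lemma}
\begin{proof}
We omit the index $j$. Fix a positively oriented circle $\Gamma\subset\{\re\zeta>0\}$ with $I$ in its interior. Cauchy's formula gives
\begin{align}\label{Cauchy}
P(t)=\frac1{2\pi i}\int_\Gamma\zeta^{-\frac14}Q(t,\zeta)\dd\zeta\ \ \text{with}\ \ Q(t,\zeta):=\bigl(\zeta-B(t)\bigr)^{-1},
\end{align}
and $\|Q\|\lesssim1$ on $\Gamma$. For any bounded operator $Y$, the resolvent satisfies
\begin{align*}
Q'=QB'Q,\qquad Q''=QB''Q+2QB'QB'Q,\qquad[Q,Y]=Q[B,Y]Q.
\end{align*}
The first two identities and \eqref{Bounds-B} allow us to differentiate \eqref{Cauchy} under the integral, which proves \eqref{Bounds-P}.
The third gives $\|[P(t),Y]\|\lesssim\|[B(t),Y]\|$. Using this twice, we find
\begin{align}\label{Two-times}
\|[P(s),P(t)]\|\lesssim\|[B(s),P(t)]\|\lesssim\|[B(s),B(t)]\|\lesssim2^{-j}.
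\end{align}
Now let $t\geqslant2^{-j}$ and $\delta:=2^{-j-1}$. Then $t-\delta\geqslant\frac t2$, so $\varphi\leqslant4\varphi(t)$ on $[t-\delta,t]$. Taylor's formula and \eqref{Bounds-P} yield
\begin{align*}
\Big\|P'(t)-\frac{P(t)-P(t-\delta)}{\delta}\Big\|\lesssim\delta[\varphi(t)]^2.
\end{align*}
By \eqref{Two-times}, the commutator of this difference quotient with $P(t)$ has norm $\lesssim\delta^{-1}2^{-j}=2$. This proves \eqref{Commutator-P}.
\end{proof}

\section{Energy estimates}
Let $u\in\ml{C}^2([0,T],H^\infty)$ and $u_j:=\Delta_ju$. We introduce
\begin{align}\label{Def-g-e}
g_j:=u_j''+4^jB_ju_j\ \ \text{and}\ \ e_j:=\bigl(\|u_j'\|^2+4^j\|u_j\|^2\bigr)^{\frac12}.
\end{align}
The $L^2$-valued function $g_j$ is bounded on $[0,T]$ and continuous for $t>0$.
We shall estimate $g_j$ by the energies $e_m$, then $e_j$ by $g_j$, and finally combine the two bounds.

\subsection{A dyadic commutator estimate}
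\begin{lemma}[Coupling of the blocks]\label{Lemma-Coupling}
For $j\geqslant0$ and $t\in[0,T]$,
\begin{align}\label{Coupling}
\|g_j(t)\|\lesssim\|\Delta_j\ml{L}u(t)\|+\sum_{m=0}^{+\infty}\min\{1,2^{j-m}\}\,e_m(t).
\end{align}
\end{lemma}
\begin{proof}
From \eqref{L-operator}, \eqref{Reproducing} and \eqref{Def-B} we have
\begin{align*}
u_j''&=\Delta_j\ml{L}u-2^j\sum_{k,l=1}^nR_{j,k}\Delta_ja_{kl}D_lu,\\
4^jB_ju_j&=u_j+2^j\sum_{k,l=1}^nR_{j,k}a_{kl}\Delta_jD_lu.
\end{align*}
Adding these identities and decomposing $u=\sum_mu_m$ in $H^1$, we obtain
\begin{align*}
g_j=\Delta_j\ml{L}u+u_j+2^j\sum_{k,l=1}^n\sum_{m=0}^{+\infty}R_{j,k}[a_{kl},\Delta_j]D_lu_m.
\end{align*}
Here $\|u_j\|\leqslant e_j$ and $\|D_lu_m\|\lesssim e_m$. For $m\leqslant j+2$, we use the bound $\|[a_{kl},\Delta_j]D_lu_m\|\lesssim2^{-j}e_m$ of Lemma \ref{Lemma-Kernel}. For $m\geqslant j+3$, we have $\Delta_j\wD_m=0$ and $u_m=\wD_mu_m$, so that
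\begin{align*}
[a_{kl},\Delta_j]D_lu_m=-\Delta_j[a_{kl},\wD_m]D_lu_m.
\end{align*}
By the same lemma, this has norm $\lesssim2^{-m}e_m$, and \eqref{Coupling} follows.
\end{proof}

\subsection{The localized Tarama energy}
Let $t_j\in(0,1]$ be the solution of $\varphi(t_j)=2^j$. Since $\varphi(t)\geqslant\frac1t$, we have
\begin{align}\label{Bound-tj}
t_j\geqslant2^{-j}\ \ \text{and}\ \ \ell(t_j)\leqslant j+1.
\end{align}
The growth rate of the $j$-th block will be
\begin{align*}
q_j(t):=\begin{cases}
2^j&\text{if}\ \ 0\leqslant t\leqslant t_j,\\
2^{-j}[\varphi(t)]^2&\text{if}\ \ t_j\leqslant t\leqslant1.
\end{cases}
\end{align*}

\begin{prop}[Estimate for one block]\label{Prop-Block}
There is a constant $M>0$, independent of $j$ and $u$, such that for $t\in[0,T]$,
\begin{align}\label{Block}
e_j(t)\lesssim\exp\Big(M\int_0^tq_j(s)\dd s\Big)e_j(0)+\int_0^t\exp\Big(M\int_\tau^tq_j(s)\dd s\Big)\|g_j(\tau)\|\dd\tau.
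\end{align}
\end{prop}
\begin{proof}
For $t\leqslant\min\{t_j,T\}$, we use only the boundedness of $B_j$. By \eqref{Def-g-e},
\begin{align}\label{Zone-1}
\frac12\frac{\mathrm{d}}{\mathrm{d}t}e_j^2=\re\bigl(g_j+4^j(1-B_j)u_j,u_j'\bigr)\lesssim q_je_j^2+\|g_j\|e_j.
\end{align}

For $t_j\leqslant t\leqslant T$, we write $P=P_j$ and set
\begin{align}\label{Def-vw}
v:=Pu_j'-P'u_j,\qquad w:=2^jP^{-1}u_j,\qquad E_j:=\bigl(\|v\|^2+\|w\|^2\bigr)^{\frac12}.
\end{align}
On this interval $\|P'\|\lesssim\varphi\leqslant2^j$. Hence \eqref{Def-vw} and the inverse relations $u_j=2^{-j}Pw$ and $u_j'=P^{-1}(v+P'u_j)$ show that $E_j\sim e_j$.
Using these relations together with $B_j=P^{-4}$ and $(P^{-1})'=-P^{-1}P'P^{-1}$, we compute
\begin{equation}\label{System}
\begin{aligned}
v'&=Pu_j''-P''u_j=-2^jP^{-2}w+Pg_j-P''u_j,\\
w'&=2^jP^{-2}(v+P'u_j)-P^{-1}P'w=2^jP^{-2}v+P^{-2}[P',P]w.
\end{aligned}
\end{equation}
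Because $P^{-2}$ is self-adjoint, the terms $-2^jP^{-2}w$ and $2^jP^{-2}v$ cancel in $\re(v',v)+\re(w',w)$. Lemma \ref{Lemma-P} applies by \eqref{Bound-tj}, and $\|u_j\|\lesssim2^{-j}E_j$. Therefore
\begin{align}\label{Zone-2}
\frac12\frac{\mathrm{d}}{\mathrm{d}t}E_j^2&=\re\bigl(Pg_j-P''u_j,v\bigr)+\re\bigl(P^{-2}[P',P]w,w\bigr)\notag\\
&\lesssim(1+q_j)E_j^2+\|g_j\|E_j.
\end{align}

We apply Gronwall's inequality to $(e_j^2+\eta)^{\frac12}$ in \eqref{Zone-1} and let $\eta\downarrow0$. This gives \eqref{Block} for $t\leqslant t_j$.
For $t>t_j$, the same argument for \eqref{Zone-2}, with $E_j\sim e_j$ and $T<1$, gives
\begin{align*}
e_j(t)\lesssim\exp\Big(M\int_{t_j}^tq_j(s)\dd s\Big)e_j(t_j)+\int_{t_j}^t\exp\Big(M\int_\tau^tq_j(s)\dd s\Big)\|g_j(\tau)\|\dd\tau.
\end{align*}
Inserting the bound already obtained for $e_j(t_j)$ completes the proof.
\end{proof}

The exponent in \eqref{Block} has one bound which is uniform in time and another which is uniform in frequency.

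\begin{lemma}[Two bounds for the growth]\label{Lemma-Growth}
For $j\geqslant0$ and $\tau\in(0,1]$,
\begin{align*}
\int_0^1q_j(s)\dd s\leqslant2(j+1)^\alpha\ \ \text{and}\ \ \int_\tau^1q_j(s)\dd s\leqslant2[\ell(\tau)]^\alpha.
\end{align*}
\end{lemma}
\begin{proof}
Since $\ell$ is decreasing, for $\tau\geqslant t_j$ we have
\begin{align*}
\int_\tau^1q_j(s)\dd s\leqslant2^{-j}[\ell(\tau)]^{2\alpha}\int_\tau^{+\infty}\frac{\mathrm{d}s}{s^2}=2^{-j}\varphi(\tau)[\ell(\tau)]^\alpha\leqslant[\ell(\tau)]^\alpha.
\end{align*}
The integral of $q_j$ over $[0,t_j]$ equals $t_j\varphi(t_j)=[\ell(t_j)]^\alpha$. Hence its integral over $[0,1]$ is at most $2[\ell(t_j)]^\alpha$. This gives the first bound by \eqref{Bound-tj}. It also gives the second for $\tau<t_j$, where $\ell(t_j)\leqslant\ell(\tau)$.
\end{proof}

\subsection{Conclusion of the energy estimate}\label{Sec-Conclusion}
With $M$ from Proposition \ref{Prop-Block}, let
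\begin{align*}
\omega_j:=2^{-j\theta}\exp\bigl(-2M(j+1)^\alpha\bigr)\ \ \text{and}\ \ \rho(\tau):=\exp\bigl(2M[\ell(\tau)]^\alpha\bigr).
\end{align*}
We put $X_j(t):=\omega_je_j(t)$ and denote by $X(t)$ the $\ell^2$ norm of this sequence. For $K:=4M$,
\begin{align*}
[X(t)]^2=\|u(t,\cdot)\|_{H^{1-\theta}_{\alpha,K}}^2+\|\partial_tu(t,\cdot)\|_{H^{-\theta}_{\alpha,K}}^2.
\end{align*}
The function $X$ is continuous on $[0,T]$, because $u\in\ml{C}^1([0,T],H^1)$.

We insert \eqref{Coupling} into \eqref{Block} and multiply by $\omega_j$. We use the first bound of Lemma \ref{Lemma-Growth} for the terms containing $e_j(0)$ and $\ml{L}u$, and the second for the sum over $m$. The result is
\begin{align}\label{Volterra}
X_j(t)\lesssim2^{-j\theta}\Big(e_j(0)+\int_0^T\|\Delta_j\ml{L}u(\tau)\|\dd\tau\Big)+\int_0^t\rho(\tau)\sum_{m=0}^{+\infty}\min\{1,2^{j-m}\}\frac{\omega_j}{\omega_m}X_m(\tau)\dd\tau.
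\end{align}
Since $(m+1)^\alpha-(j+1)^\alpha$ is nonpositive for $m\leqslant j$ and at most $(m-j)^\alpha$ for $m>j$, we have
\begin{align*}
\min\{1,2^{j-m}\}\frac{\omega_j}{\omega_m}\leqslant\kappa_{m-j},\ \ \text{where}\ \ \kappa_r:=\begin{cases}
2^{-\theta|r|}&\text{if}\ \ r\leqslant0,\\
2^{-(1-\theta)r}\exp(2Mr^\alpha)&\text{if}\ \ r\geqslant1.
\end{cases}
\end{align*}
As $0<\theta<1$ and $\alpha<1$,
\begin{align}\label{Finite}
\sum_{r\in\mb{Z}}\kappa_r<+\infty\ \ \text{and}\ \ \int_0^1\rho(\tau)\dd\tau=\int_0^{+\infty}\exp\bigl(2M(1+s)^\alpha-s\bigr)\dd s<+\infty.
\end{align}
Taking $\ell^2$ norms in \eqref{Volterra} and using the inequalities of Minkowski and Young, we arrive at
\begin{align*}
X(t)\lesssim\ml{D}_\theta(u)+\int_0^t\rho(\tau)X(\tau)\dd\tau.
\end{align*}
Since $\rho$ is integrable, Gronwall's inequality gives $X(t)\lesssim\ml{D}_\theta(u)$ on $[0,T]$, which is \eqref{Est}.
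The estimate \eqref{Est-Sobolev} follows because $2^{-2\epsilon j}\exp(K(j+1)^\alpha)$ is bounded in $j$. Theorem \ref{Thm} is proved.\qed

\section{Final remarks}
\begin{enumerate}
\item The coefficients are never differentiated in $x$, and their time derivatives are used on the $j$-th block only for $t\geqslant\frac{t_j}{2}$. This is why no regularization is needed. The only effect of non-commutativity in \eqref{System} is the term $[P',P]$. By \eqref{Commutator-P}, it contributes the same growth rate as $P''u_j$, up to a constant, which explains why \eqref{Mixed} can be omitted.
\item The restrictions $\alpha<1$ and $0<\theta<1$ enter the proof of \eqref{Est} only through \eqref{Finite}. We make no claim about the case $\alpha=1$ or about spatially log-Lipschitz coefficients, both of which are proposed as open problems in \cite[Section 4]{CR}.
\end{enumerate}

\begin{thebibliography}{99}

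\bibitem{CR}
W. Chen, M. Reissig,
\emph{Loss of derivatives for hyperbolic operators with coefficients oscillating in time},
arXiv:2610.13343 (2026).

\bibitem{CDGS}
F. Colombini, E. De Giorgi, S. Spagnolo,
\emph{Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{6} (1979), 511--559.

\bibitem{CDS}
F. Colombini, D. Del Santo,
\emph{A note on hyperbolic operators with log-Zygmund coefficients},
J. Math. Sci. Univ. Tokyo \textbf{16} (2009), 95--111.

\bibitem{CDSF-Z}
F. Colombini, D. Del Santo, F. Fanelli,
\emph{No loss of derivatives for hyperbolic operators with Zygmund-continuous coefficients in time},
arXiv:2001.09202 (2020).

\bibitem{CDSF}
F. Colombini, D. Del Santo, F. Fanelli,
\emph{Well-posedness results for hyperbolic operators with coefficients oscillating in time},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{26} (2025), 1905--1927.

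\bibitem{CDSR}
F. Colombini, D. Del Santo, M. Reissig,
\emph{On the optimal regularity of coefficients in hyperbolic Cauchy problems},
Bull. Sci. Math. \textbf{127} (2003), 328--347.

\bibitem{CL}
F. Colombini, N. Lerner,
\emph{Hyperbolic operators with non-Lipschitz coefficients},
Duke Math. J. \textbf{77} (1995), 657--698.

\bibitem{EG}
U. Elias, H. Gingold,
\emph{Asymptotic approximation for matrix differential equations and applications},
Differential Integral Equations \textbf{10} (1997), 137--152.

\bibitem{GG}
M. Ghisi, M. Gobbino,
\emph{Finite vs infinite derivative loss for abstract wave equations with singular time-dependent propagation speed},
arXiv:2004.11704 (2020).

\bibitem{KR}
A. Kubo, M. Reissig,
\emph{Construction of parametrix to strictly hyperbolic Cauchy problems with fast oscillations in non-Lipschitz coefficients},
Comm. Partial Differential Equations \textbf{28} (2003), 1471--1502.

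\bibitem{T}
S. Tarama,
\emph{Energy estimate for wave equations with coefficients in some Besov type class},
Electron. J. Differential Equations \textbf{2007} (2007), No. 85, 1--12.

\bibitem{Y}
T. Yamazaki,
\emph{On the $L^2(\mathbb{R}^n)$ well-posedness of some singular or degenerate partial differential equations of hyperbolic type},
Comm. Partial Differential Equations \textbf{15} (1990), 1029--1078.

\end{thebibliography}

\end{document}
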